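\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\et}{\text{\'et}}

\begin{document}

\title{Ramification bounds via Wach modules and polynomial paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an absolutely unramified $p$-adic field, \v{C}oupek has bounded the ramification of mod $p$ reductions of crystalline representations, and of the mod $p$ \'etale cohomology of smooth proper formal schemes. We give a short proof of this theorem for every prime, weight and degree. An element of a ramification group is joined to the identity by a polynomial path, and an induction on coefficients shows that it barely moves any solution of a Frobenius congruence. Fontaine's property $(P_m)$ is not used, and no approximate solution has to be lifted to an exact one.
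\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a perfect field $k$ of characteristic $p$. Put $K=W(k)[1/p]$ and $G_K=\Gal(\overline K/K)$, and write $C$ for the completion of $\overline K$. This note concerns two kinds of $\FF_p$-representations $T$ of $G_K$, each attached to an integer $i\ge 0$:
\begin{enumerate}
\item[(a)] (abstract) subquotients killed by $p$ of $G_K$-stable lattices in crystalline $\QQ_p$-representations with Hodge--Tate weights in $[-i,0]$;
\item[(b)] (geometric) subquotients of $H^i_{\et}(X_C,\FF_p)$, where $X$ is a smooth proper $p$-adic formal scheme over $\OO_K$ and $X_C$ is its geometric generic fiber.
\end{enumerate}
Let $G_K^v$ be the ramification groups in the upper numbering of \cite{Serre}. Our purpose is to give a simpler proof of the main result of \cite{Cou}.

\begin{thm}[\v{C}oupek; Theorem~\ref{thm:bound}]\label{thm:main}
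Let $T$ be as in \textup{(a)} or \textup{(b)} with $i\geq 1$, and let $\alpha$ be the smallest integer with $p^\alpha>ip/(p-1)$. Then $G_K^v$ fixes $T$ pointwise for every
\begin{equation}\label{eq:bound}
v>\alpha+\max\left\{0,\ \frac{ip}{p^\alpha(p-1)}-\frac1{p-1}\right\}.
\end{equation}
For $i=0$, where there is no smallest such integer, $T$ is unramified.
\end{thm}

The first bound of this kind is Fontaine's, for finite flat group schemes \cite{Fon85}. Fontaine \cite{Fon93} and Abrashkin \cite{Abr90,Abr15} treated torsion crystalline representations with $i<p-1$. For semistable representations, over a base that may be ramified, there are the bounds of Hattori \cite{Hat09} for $i<p-1$ and of Caruso and Liu \cite{CL} for all $i$. \v{C}oupek carried the method of Caruso and Liu over to mod $p$ \'etale cohomology in \cite{CouInf}, and then obtained Theorem~\ref{thm:main} by applying it to Wach modules and the cyclotomic tower.

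The proof in \cite{Cou}, which is the only earlier one we know of, verifies Fontaine's property $(P_m)$ for the splitting field of $T$ over a cyclotomic field. For this, $T$ has to be recovered from approximate solutions of a Frobenius equation in an arbitrary algebraic extension. That takes two fixed-point arguments, one in each characteristic, followed by a count of solutions.

We follow one Galois element $g$ and one vector $t\in T$ instead. The coordinates $y$ of $t$ satisfy a congruence $\lambda y\equiv Fy^{(p)}$, where $y^{(p)}$ is the entrywise $p$-th power. If $g$ lies deep enough in the ramification filtration, there is a polynomial $\sum y_nZ^n$ that satisfies the same congruence, to a smaller precision, and joins $y$ to $g(y)$. Comparing coefficients gives $\lambda y_n\equiv Fy_{n/p}^{(p)}$. By induction every $y_n$ with $n\ge1$ is small, hence so is $g(y)-y$. Distinct elements of $T$ are far apart, and it follows that $g(t)=t$.

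Besides classical ramification theory, we quote the existence of Wach modules \cite{Berger} and general properties of prismatic cohomology \cite{BS,LL}. The same properties are needed in \cite{Cou}, and none of them concerns ramification groups. No statement of \cite{Cou} is assumed.

Section~\ref{sec:prelim} fixes notation and constructs the path. Section~\ref{sec:wach} produces the Wach modules in cases (a) and (b). Section~\ref{sec:bound} contains the induction and the proof of the theorem, and closes with an example in which our key estimate is sharp.

\medskip
\noindent\textbf{Acknowledgement.}
The use of Wach modules and of cohomology over the $q$-crystalline prism, the choice of cyclotomic level, and the argument for Lemma~\ref{lem:gamma} are taken from \cite{Cou}. The descent to a finite level by a power of Frobenius is as in \cite{CL,Cou}. Lemma~\ref{lem:path} is an algebraic form of one direction of Abbes and Saito's description of ramification groups by connected components \cite{AS}; the underlying estimate for a minimal polynomial is classical and appears in \cite[\S1]{Fon85}. Hattori used the theory of Abbes and Saito to bound the ramification of finite flat group schemes \cite{Hat06}. His bound for the group schemes attached to Frobenius modules in characteristic $p$ \cite[\S3]{Hat12}, proved by duality and reduction to rank one, is the closest precedent for Proposition~\ref{prop:key}. What we add is the proof of that estimate by induction on coefficients, valid for solutions of a mere congruence, and the direct deduction of Theorem~\ref{thm:main} from it.

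\section{Preliminaries}\label{sec:prelim}

\subsection{The tilt and the cyclotomic tower}
Let $\nu$ be the valuation on $C$ with $\nu(p)=1$. The tilt $C^\flat$ is an algebraically closed field of characteristic $p$ with valuation $\nu^\flat(y)=\nu(y^\sharp)$ and valuation ring $\OO^\flat=\varprojlim_{a\mapsto a^p}\OO_{\overline K}/p$. The valuation of a vector or matrix is the minimum of the valuations of its entries.

Choose a compatible system $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\OO^\flat$ of primitive roots of unity, and set
\[
x=\varepsilon^{1/p}-1,\qquad R=k[[x]]\subset\OO^\flat,\qquad K_s=K(\zeta_{p^{s+1}})\quad(s\ge0).
\]
Then $\nu^\flat(x)=1/(p-1)$. We have $g(x)=(1+x)^{\chi(g)}-1$ for $g\in G_K$, where $\chi\colon G_K\to\ZZ_p^\times$ is the cyclotomic character. This character is surjective because $K$ is absolutely unramified.

The projections from the inverse limit are $G_K$-equivariant ring homomorphisms
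\[
\rho_s\colon\OO^\flat\to\OO_{\overline K}/p,\qquad y\mapsto (y^{1/p^s})^\sharp \bmod p .
\]
Since $\rho_s(k)=k$ and $\rho_s(x)=\zeta_{p^{s+1}}-1$ is nilpotent, $\rho_s(R)\subset\OO_{K_s}/p$. If $\tilde y\in\OO_{\overline K}$ is any lift of $\rho_s(y)$ and $0\le c<1$, then
\begin{equation}\label{eq:scale}
\nu(\tilde y)>c\iff\nu^\flat(y)>p^sc .
\end{equation}

\subsection{Ramification groups and polynomial paths}
For a finite extension $E/K$, let $e_E$ be its ramification index and $G_E$ its absolute Galois group. Let $L/E$ be finite Galois with group $G$. We can write $\OO_L=\OO_E[\theta]$ by \cite[III, \S6, Proposition~12]{Serre}. For $w\ge0$, the image of $G_E^w$ in $G$ is
\[
G^w=\{\sigma\in G:\nu(\sigma\theta-\theta)\ge r\},\qquad\text{where } r=\frac{\psi_{L/E}(w)+1}{e_L}
\]
and $\psi_{L/E}$ is the inverse Herbrand function. In our normalization, the formula for the Herbrand function in \cite[IV, \S3, Lemma~3]{Serre} reads
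\begin{equation}\label{eq:herbrand}
\sum_{\sigma\in G}\min\{\nu(\sigma\theta-\theta),\,r\}=\frac{w+1}{e_E}.
\end{equation}

\begin{lem}\label{lem:path}
Let $g\in G^w$ and $0\le m<(w+1)/e_E$, and put $\mathfrak a=\{a\in\OO_L:\nu(a)>m\}$. There is an $\OO_E$-algebra homomorphism
\[
h\colon\OO_L\to(\OO_L/\mathfrak a)[Z]
\]
such that, for all $a\in\OO_L$, the polynomial $h(a)$ takes the value $a\bmod\mathfrak a$ at $Z=0$ and the value $g(a)\bmod\mathfrak a$ at $Z=1$.
\end{lem}

\begin{proof}
Let $P$ be the minimal polynomial of $\theta$ over $E$ and let $\delta=g\theta-\theta$, so that $\nu(\delta)\ge r$. By \eqref{eq:herbrand}, every coefficient of
\[
P(\theta+\delta Z)=\prod_{\sigma\in G}(\theta-\sigma\theta+\delta Z)
\]
has valuation at least $(w+1)/e_E$, and so lies in $\mathfrak a$. Hence $\theta\mapsto\theta+\delta Z$ defines an $\OO_E$-algebra homomorphism $h$. The two specializations send the generator $\theta$ to $\theta$ and to $g\theta$, as required.
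\end{proof}

We also need the standard change of numbering in the cyclotomic tower.

\begin{lem}\label{lem:cyc}
If $v>s$, then $G_K^v=G_{K_s}^w$ for the number $w\geq 0$ given by
\[
\frac{w+1}{e_{K_s}}=v-s+\frac1{p-1}.
\]
\end{lem}

\begin{proof}
The extension $K_s/K$ is totally ramified of degree $p^s(p-1)$. The subgroup $\Gal(K_s/K)^u$ has index $p^{j-1}(p-1)$ when $j-1<u\le j$ with $j\in\{1,\dots,s\}$, and is trivial when $u>s$. This is \cite[IV, \S4]{Serre}, where the computation over $\QQ_p$ applies unchanged over $K$. Thus $G_K^v\subset G_{K_s}$, and
\[
w:=\psi_{K_s/K}(v)=p^s-1+p^s(p-1)(v-s)
\]
is the number in the statement. For a finite Galois extension $L/K$ containing $K_s$, we have $\psi_{L/K}(v)=\psi_{L/K_s}(w)$. Since the lower numbering is compatible with subgroups, $\Gal(L/K)^v=\Gal(L/K_s)^w$.
\end{proof}

\section{Wach modules and prismatic cohomology}\label{sec:wach}

For a finite-dimensional $\FF_p$-representation $T$, give $T\otimes_{\FF_p}C^\flat$ the diagonal action of $G_K$ and the bijective Frobenius $\varphi(t\otimes y)=t\otimes y^p$. We regard a mod $p$ Wach module as a lattice in this space.

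\begin{defn}
A \emph{Wach lattice of height $\le i$} for $T$ is the $R$-span $M$ of a $C^\flat$-basis of $T\otimes C^\flat$, subject to two conditions:
\begin{enumerate}
\item[(W1)] $M$ is stable under $\varphi$, and the $R$-span of $\varphi(M)$ contains $x^{(p-1)i}M$;
\item[(W2)] $M$ is stable under $G_K$, the kernel of $\chi$ acts trivially on $M$, and $G_K$ acts trivially on $M/xM$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:exist}
Every $T$ as in \textup{(a)} or \textup{(b)} is a subquotient of a representation that has a Wach lattice of height $\le i$.
\end{prop}

\begin{proof}
(a) A stable submodule of the given lattice is a lattice in a subrepresentation, which is again crystalline with weights in $[-i,0]$. So $T$ is a quotient of $\Lambda/p\Lambda$ for such a lattice $\Lambda$. Here $\chi$ has weight $1$.

Put $\pi=[\varepsilon]-1$. By \cite[\S\S II.1, III.4]{Berger}, $\Lambda$ has a Wach module $N$. It is the $W(k)[[\pi]]$-span of a $W(C^\flat)$-basis of $\Lambda\otimes_{\ZZ_p} W(C^\flat)$, it is stable under $\varphi$ and $G_K$, and it is fixed pointwise by $\ker\chi$. Moreover, $G_K$ acts trivially on $N/\pi N$, and the span of $\varphi(N)$ contains $(\varphi(\pi)/\pi)^iN$. Let $\overline N$ be the image of $N$ in $(\Lambda/p\Lambda)\otimes C^\flat$. Modulo $p$, the map $\varphi^{-1}$ sends $\pi$ to $x$ and $\varphi(\pi)/\pi$ to $x^{p-1}$. Hence $M=\varphi^{-1}(\overline N)$ is a Wach lattice of height $\le i$ for $\Lambda/p\Lambda$.

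(b) We may take $T=H^i_{\et}(X_C,\FF_p)$. Consider the bounded prism $(A,I)$ with
\[
A=W(k)[[q-1]],\qquad\varphi(q)=q^p,\qquad I=(1+q+\dots+q^{p-1}),
\]
and let $Y$ be the base change of $X$ to $A/I=W(k)[\zeta_p]$. Through $g(q)=q^{\chi(g)}$, the group $G_K/\ker\chi$ acts on this prism, and compatibly on $Y$. Identify $A/p$ with $R$ by $q-1\mapsto x$, so that $I$ has image $(x^{p-1})$. Writing $R\Gamma_\Delta$ for prismatic cohomology, put
\[
D=R\Gamma_\Delta(Y/A)\otimes_A^{L}R,\qquad H^j=H^j(D).
\]
By functoriality, $H^j$ has commuting semilinear actions of $\varphi$ and $G_K/\ker\chi$. We use three general facts. The comparison maps in them are natural, and therefore $G_K$-equivariant.
\begin{enumerate}
\item[(i)] The complex $R\Gamma_\Delta(Y/A)$ is perfect, and its formation commutes with base change along maps of bounded prisms \cite[Theorem~1.8, part (5) and final assertion]{BS}.
\item[(ii)] The complex $R\Gamma_{\et}(X_C,\FF_p)$ is the fiber of $\varphi-1$ on $D\otimes_RC^\flat$. This is \cite[Theorem~1.8(4)]{BS}, combined with (i) for the equivariant map $A\to W(\OO^\flat)$, $q\mapsto[\varepsilon^{1/p}]$.
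\item[(iii)] Frobenius, as a map from the $j$-th step of the Nygaard filtration on $\varphi^*R\Gamma_\Delta(Y/A)$ to $I^j\otimes_AR\Gamma_\Delta(Y/A)$, is an isomorphism on cohomology in degree $j$, also after derived reduction modulo $p$ \cite[Lemma~7.8(3)]{LL}. In particular, the image of $\varphi^*H^j=H^j(\varphi^*D)\to H^j$ contains $x^{(p-1)j}H^j$.
\end{enumerate}

By (i) and (iii), each $H^j\otimes_RC^\flat$ is finite-dimensional and $\varphi$ is bijective on it. Over an algebraically closed field, such a space has a basis of $\varphi$-fixed vectors \cite[\S14]{Mum}, so $\varphi-1$ is surjective on it. The long exact sequence from (ii) now gives $T=(H^i\otimes_RC^\flat)^{\varphi=1}$, and thus $T\otimes C^\flat=H^i\otimes_RC^\flat$. Let $M$ be the image of $H^i$ in this space. It is the quotient of $H^i$ by its torsion, so it is spanned by a $C^\flat$-basis. It satisfies (W1) by (iii).

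For (W2), apply (i) to the map of prisms $(A,I)\to(W(k),(p))$, $q\mapsto1$. It identifies $D\otimes^L_Rk$ with $R\Gamma_\Delta(X_k/W(k))\otimes_{W(k)}^Lk$. As $G_K$ acts trivially on $X_k$ and on $W(k)$, the map $H^i\to H^i(D\otimes_R^Lk)$ kills $(g-1)H^i$ for every $g\in G_K$. The kernel of this map is $xH^i$, by the triangle $D\xrightarrow{x}D\to D\otimes^L_Rk$. Hence $(g-1)M\subset xM$.
\end{proof}

Condition (W2) improves as one climbs the cyclotomic tower.

\begin{lem}\label{lem:gamma}
Let $M$ be a Wach lattice, let $i\geq1$, and suppose that $p^s>ip/(p-1)$. Then $(g-1)(x^{-i}M)\subset xM$ for every $g\in G_{K_s}$.
\end{lem}

\begin{proof}
Put $n=s$ if $p$ is odd and $n=s-1$ if $p=2$. In both cases $p^n>i$, and $\chi(g)\in1+p^{s+1}\ZZ_p$ is the $p^n$-th power of an element of $1+2p\ZZ_p$. Write that element as $\chi(\gamma)$ with $\gamma\in G_K$. Since $\gamma(x)/x\equiv1\pmod x$, condition (W2) shows that $\gamma-1$ maps $x^jM$ into $x^{j+1}M$ for every $j\in\ZZ$. On the $\FF_p$-vector space $M[1/x]$ we have $g-1=\gamma^{p^n}-1=(\gamma-1)^{p^n}$. This operator maps $x^{-i}M$ into $x^{p^n-i}M\subset xM$.
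\end{proof}

\section{Ramification bound}\label{sec:bound}

The following estimate is the main step. The vector $y$ in it only has to solve a congruence, and the matrix $F$ is arbitrary.

\begin{prop}\label{prop:key}
Let $E/K$ be finite, and let $c,w\ge0$ satisfy $pc<\min\{1,(w+1)/e_E\}$. Let $\lambda\in\OO_E$ have valuation $(p-1)c$, let $F\in\mathrm{Mat}_d(\OO_E)$, and let $y\in\OO_{\overline K}^d$ satisfy
\[
\lambda y\equiv Fy^{(p)}\pmod p .
\]
Then $\nu(g(y)-y)>c$ for every $g\in G_E^w$.
\end{prop}

\begin{proof}
Take any finite Galois extension $L/E$ containing the entries of $y$, and let $\mathfrak a$ and $h$ be given by Lemma~\ref{lem:path} for $m=pc$. Represent $h(y)$ by a polynomial $\sum_{n\ge0}y_nZ^n$ with $y_n\in\OO_L^d$. Evaluating at $0$ and $1$ gives
\[
g(y)-y\equiv\sum_{n\ge1}y_n\pmod{\mathfrak a},
\]
so it suffices to show that $\nu(y_n)>c$ for all $n\ge1$.

Since $pc<1$, the ring $\OO_L/\mathfrak a$ has characteristic $p$. Applying the $\OO_E$-algebra map $h$ to the congruence for $y$, we therefore get
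\[
\sum_n\lambda y_nZ^n\equiv\sum_nFy_n^{(p)}Z^{pn}\pmod{\mathfrak a}.
\]
We argue by induction on $n\ge1$. If $p\nmid n$, then $\lambda y_n\equiv0$. If $p\mid n$, then $\lambda y_n\equiv Fy_{n/p}^{(p)}\equiv0$, because $\nu(y_{n/p})>c$. In either case $\nu(\lambda y_n)>pc$, that is, $\nu(y_n)>c$.
\end{proof}

Triviality of an action passes to subquotients. By Proposition~\ref{prop:exist}, Theorem~\ref{thm:main} is thus a consequence of the next statement.

\begin{thm}\label{thm:bound}
Suppose that $T$ has a Wach lattice $M$ of height $\le i$. If $i\ge1$, then $G_K^v$ acts trivially on $T$ for all $v$ satisfying \eqref{eq:bound}. If $i=0$, then $T$ is unramified.
\end{thm}

\begin{proof}
Put $b=i/(p-1)$. Choose a basis $\underline m=(m_1,\dots,m_d)$ of $M$. By (W1) there are $F,V\in\mathrm{Mat}_d(R)$ with $\varphi(\underline m)=\underline mF$ and $FV=VF=x^{(p-1)i}\,\mathrm{Id}$. We take coordinates on $T\otimes C^\flat$ in the basis $\underline f=x^{-i}\underline m$.

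Let $t=\underline f\,y\in T$, where $y\in(C^\flat)^d$ is a column vector. The equality $\varphi(t)=t$ says that
\begin{equation}\label{eq:frob}
x^{(p-1)i}y=Fy^{(p)},\qquad\text{or equivalently}\qquad y^{(p)}=Vy .
\end{equation}
The first form gives $i+\nu^\flat(y)\ge p\nu^\flat(y)$, and the second gives $p\nu^\flat(y)\ge\nu^\flat(y)$. Hence
\begin{equation}\label{eq:sep}
0\le\nu^\flat(y)\le b\qquad\text{whenever }t\ne0 .
\end{equation}
For $g\in G_K$, write $g(\underline f)=\underline f\,U$. The element $g(t)-t$ of $T$ has coordinate vector
\[
(U-\mathrm{Id})\,g(y)+\bigl(g(y)-y\bigr).
\]
The vector $g(y)$ is integral. So \eqref{eq:sep}, applied to $g(t)-t$, shows that $g(t)=t$ as soon as
\begin{equation}\label{eq:goal}
\nu^\flat(U-\mathrm{Id})>b\qquad\text{and}\qquad\nu^\flat(g(y)-y)>b .
\end{equation}
If $i=0$ and $g$ is in the inertia group, the first inequality follows from (W2), and the second holds because $g$ acts trivially on the residue field of $\OO^\flat$.

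Now let $i\ge1$ and $g\in G_K^v$. Put $s=\alpha$ and $c=b/p^s$. The definition of $\alpha$ and the inequality \eqref{eq:bound} give
\[
pc<1,\qquad v>s,\qquad pc<v-s+\frac1{p-1}.
\]
By Lemma~\ref{lem:cyc}, $g$ lies in $G_{K_s}^w$ for some $w\geq 0$ with $pc<(w+1)/e_{K_s}$. In particular Lemma~\ref{lem:gamma} applies and gives $U\equiv\mathrm{Id}\pmod{x^{i+1}}$. This proves the first inequality in \eqref{eq:goal}.

For the second, choose arbitrary lifts $\tilde y\in\OO_{\overline K}^d$ of $\rho_s(y)$ and $\tilde F\in\mathrm{Mat}_d(\OO_{K_s})$ of $\rho_s(F)$. The element $\lambda=(\zeta_{p^{s+1}}-1)^{(p-1)i}$ has valuation $i/p^s=(p-1)c$, and applying $\rho_s$ to \eqref{eq:frob} yields $\lambda\tilde y\equiv\tilde F\tilde y^{(p)}\pmod p$. By Proposition~\ref{prop:key} with $E=K_s$, we have $\nu(g(\tilde y)-\tilde y)>c$. Since $g(\tilde y)-\tilde y$ lifts $\rho_s(g(y)-y)$, it follows from \eqref{eq:scale} that $\nu^\flat(g(y)-y)>p^sc=b$.
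\end{proof}

\begin{rem}
The field $L$ in the proof of Proposition~\ref{prop:key} need not be related to the splitting field of $T$. This is why arbitrary lifts suffice. Lemma~\ref{lem:path} and Proposition~\ref{prop:key} take the place of the following parts of \cite[\S4]{Cou}: the modules of truncated solutions, both contraction arguments, the detection of the splitting field by counting solutions, and the verification of $(P_m)$. They also make unnecessary the results quoted there to pass from $(P_m)$ to a ramification bound. In the geometric case, the triangle for multiplication by $x$ replaces the equivariant \v{C}ech--Alexander complexes of \cite[\S3]{Cou}.
\end{rem}

\begin{ex}
The inequality $pc<(w+1)/e_E$ in Proposition~\ref{prop:key} has to be strict. Let $\varpi$ be a uniformizer of $E$, and let $n\geq1$ be an integer with $pn<e_E$. Put $c=n/e_E$ and $\lambda=\varpi^{(p-1)n}$. If $\theta$ is a root of the Eisenstein polynomial $P(Z)=Z^p-\lambda Z-\varpi$, then $\lambda y=Fy^{(p)}$ for
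\[
y=\begin{pmatrix}\theta\\1\end{pmatrix},\qquad F=\begin{pmatrix}1&-\varpi\\0&\lambda\end{pmatrix}.
\]
The polynomial $\varpi^{-pn}P(\theta+\varpi^nZ)$ is integral and reduces to $Z^p-Z$. By Hensel's lemma, $E(\theta)/E$ is Galois of degree $p$, and $\nu(\sigma\theta-\theta)=c$ for each $\sigma\ne1$. Formula \eqref{eq:herbrand} with $r=c$ shows that $G_E^w$ maps onto $\Gal(E(\theta)/E)$ when $(w+1)/e_E=pc$. For this $w$, some $g\in G_E^w$ has $\nu(g(y)-y)=c$.
\end{ex}

\end{document}
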